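\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An Elementary Proof of the Maximum Gap for Minimal Networks with Two Source Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector-linear network coding may work over a smaller alphabet than scalar-linear network coding. Cai, Chrisnata, Etzion, Schwartz, and Wachter-Zeh determined the largest possible gap between the two for minimal multicast networks with two source messages, assuming the optimal vector solution has length $t$ over $\F_q$ with $q\geq 5$ or $t\leq 3$. Their proof quotes the chromatic number of the $q$-Kneser graph, which was found over the course of three earlier papers.

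We give a short self-contained proof of their theorem, in its entire range. It rests on two double-counting arguments, and uses neither eigenvalues nor a classification of large intersecting families.

Finally, by adding one eigenvalue estimate, we extend both the theorem and the formula for the chromatic number to $q=4$ and all $t$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{I}{n} multicast network coding \cite{ACLY00,LYC03}, a source conveys its messages to several terminals through nodes that may combine the packets they receive. In a scalar linear solution each packet is a field element, whereas in a vector linear solution it is a vector over a field. The \emph{gap} of a network is the amount by which vectors reduce the smallest usable alphabet size. A positive gap was first found in \cite{SYLYL16}, and large gaps were found in \cite{EW18}.

Cai \emph{et al.} \cite{CCESW20} studied minimal networks, namely, those in which no link is redundant. Their main theorem concerns a minimal network with two source messages whose optimal vector solution has length $t$ over $\F_q$. It states that the gap is at most
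\[ \psi(q^t+q^{t-1}-1)-q^t, \]
where $\psi$ rounds up to a prime power, and that the Kneser network $\cK_{q,t;2}$ attains this value whenever $q\geq 5$ or $t\leq 3$.

The proof in \cite{CCESW20} is a reduction to graph coloring, in the spirit of \cite{LL04,FS06}. The difficulty lies in a quoted result, that the $q$-Kneser graph $qK_{2t:t}$ needs $q^t+q^{t-1}$ colors. Chowdhury, Godsil, and Royle \cite{CGR06} found a coloring of this size and proved it optimal for $t=2$. Blokhuis, Brouwer, and Sz\H{o}nyi \cite{BBS12} proved optimality for $t<q\log q-q$, and also for $t=3$ through a detailed study of maximal intersecting families of planes. Ihringer \cite{Ihr19} reached all $q\geq 5$ by means of a new Hilton--Milner-type bound. We know of no proof of the theorem that avoids these works.

Our aim is to prove the theorem from first principles. We keep the general plan of \cite{BBS12,Ihr19}: show that the color classes which are not determined by a point or a hyperplane are small, and that the other classes leave too many vertices uncovered. The simplification comes from an observation about a single subspace $Y$. A color class of the first kind cannot contain both many complements of $Y$ and many subspaces that share a hyperplane with $Y$ (Lemma~\ref{lem:local}). Summing over $Y$ gives one inequality, which replaces both the analysis of planes in \cite{BBS12} and the bound of \cite{Ihr19}. For $(q,t)=(2,3)$ and $(3,3)$ our argument does not recover the exact chromatic number, but it does give the exact gap.

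The remaining ingredients have earlier sources. The statements of Section~\ref{sec:minimal} and the Kneser networks are from \cite{CCESW20}, except for the coloring, which is from \cite{CGR06}. We give direct proofs that bypass the skeleton graph of \cite{CCESW20}. Lemma~\ref{lem:cover} is a count of the kind used in \cite{BBS12}, and its proof extends to all $t$ a device used for $t=2$ in \cite{CGR06}, that of examining the planes through a line covered only once. Averaging over translates of a code, as in Lemmas~\ref{lem:local} and~\ref{lem:small}, is a standard technique (e.g., see \cite{GM16}), and the codes are the rank-metric codes of Delsarte and Gabidulin \cite{Del78,Gab85}.

We proceed as follows. Section~\ref{sec:prem} fixes the notation. Section~\ref{sec:minimal} bounds the gap from above. Section~\ref{sec:color} contains the two counting arguments, and Section~\ref{sec:kneser} deduces the main theorem. Section~\ref{sec:four}, which the main theorem does not need, treats $q=4$. Section~\ref{sec:conclude} lists what remains open.

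\section{Preliminaries}
\label{sec:prem}

Let $\bP$ be the set of prime powers, and let $\psi(n)$ be the least element of $\bP$ that is at least $n$. Powers of $2$ show that $\psi(n)\leq 2n$. For $q\in\bP$ and $t\in\N$ we write
\[ [n]\eqdef\frac{q^n-1}{q-1},\qquad c_0\eqdef q^t+q^{t-1}=[t+1]-[t-1]. \]

Let $V\eqdef\F_q^{2t}$, and let $\Omega$ be the set of its $t$-dimensional subspaces. A \emph{point} is a subspace of dimension $1$. Two subspaces \emph{meet} if they share a point. Two members of $\Omega$ are \emph{complements} if they do not meet, and are \emph{close} if their intersection has dimension $t-1$. By elementary counting, each member of $\Omega$ has $q^{t^2}$ complements, is close to $q[t]^2$ members, and meets $q^{(t-1)^2}[t]^2$ members in exactly a point.

The $q$-Kneser graph $qK_{2t:t}$ has vertex set $\Omega$, with complements being adjacent. Its independent sets are called \emph{intersecting families}. A \emph{star} consists of all the members of $\Omega$ that contain a given point, or of all those that lie in a given hyperplane of $V$. Every star is intersecting and has size
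\[ s\eqdef\sbinom{2t-1}{t-1}_q=\frac{|\Omega|}{q^t+1}. \]
An intersecting family is \emph{trivial} if it is contained in a star. The \emph{duality} $U\mapsto U^\perp$ preserves the dimension of the intersection of two members of $\Omega$, and it interchanges the two kinds of stars.

A network $\cN$ is a finite directed acyclic graph with a source $\sigma$ and a set of terminals, in which every node lies on a path from $\sigma$ to a terminal. Throughout, the source has two messages. In a \emph{$(q,t)$-linear solution} the messages belong to $\F_q^t$, and each edge carries $t$ linear forms in their $2t$ coordinates. The forms leaving a node other than $\sigma$ are linear combinations of the forms entering it. The forms entering each terminal must span the space of all forms, which we identify with $V$.

We denote by $q_s(\cN)$ the least $q$ for which a $(q,1)$-linear solution exists, and by $q_v(\cN)$ the least value of $q^t$ over all $(q,t)$-linear solutions. A solution attaining $q_v(\cN)$ is \emph{vector-optimal}, and
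\[ \gap(\cN)\eqdef q_s(\cN)-q_v(\cN). \]
A \emph{cut} is a partition $(\cV_0,\cV_1)$ of the nodes such that $\sigma\in\cV_0$ and $\cV_1$ contains a terminal. Its size is the number of edges crossing from $\cV_0$ to $\cV_1$. A solvable network is \emph{minimal} if each of its edges crosses some cut of size $2$.

\section{Minimal Multicast Networks}
\label{sec:minimal}

In this section we turn a vector solution into a scalar one by coloring the subspaces carried by the edges.

\begin{lemma}
\label{lem:indep}
In a $(q,t)$-linear solution of a minimal network, the forms entering any given node are linearly independent.
\end{lemma}
\begin{IEEEproof}
Suppose that a form $\ell$, on an edge $e$ into a node $\nu$, is a combination of the other forms entering $\nu$. Take a cut $(\cV_0,\cV_1)$ of size $2$ crossed by $e$, and let $R$ be the span of the other $2t-1$ forms that cross it. Go through $\cV_1$ in topological order. A form entering a node of $\cV_1$ is one of these $2t-1$ forms, or comes from an earlier node of $\cV_1$, or is $\ell$, which is a combination of forms of the first two kinds. By induction, all of them lie in $R\neq V$. This is impossible since $\cV_1$ contains a terminal.
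\end{IEEEproof}

\begin{lemma}
\label{lem:upper}
For all $q\in\bP$ and $t\in\N$ we have $\chi(qK_{2t:t})\leq c_0$.
\end{lemma}
\begin{IEEEproof}
Fix subspaces $M\subset T$ of dimensions $t$ and $t+1$. Take the stars of the $q^t$ points of $T$ outside $M$, and of the $q^{t-1}$ hyperplanes that contain $M$ but not $T$. If $U\in\Omega$ contains none of these points, then $U\cap T=U\cap M$, so $\dim(U+T)=\dim(U+M)+1$. Hence, some hyperplane contains $U+M$ but not $T$. The $c_0$ stars therefore cover $\Omega$.
\end{IEEEproof}

\begin{theorem}
\label{th:upper}
A minimal network $\cN$ with a $(q,t)$-vector-optimal linear solution satisfies
\[ \gap(\cN)\leq\psi(q^t+q^{t-1}-1)-q^t\leq q^t+2q^{t-1}-2. \]
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:indep}, the forms on each edge $e$ span some $U_e\in\Omega$, and all in-degrees are at most $2$. At a node of in-degree $1$, every outgoing edge has the same subspace as the incoming edge. At a node of in-degree $2$, and in particular at a terminal, the two incoming subspaces are complements.

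Let $q'\eqdef\psi(c_0-1)$. There are $q'+1\geq c_0$ pairwise independent linear forms in two variables over $\F_{q'}$. By Lemma~\ref{lem:upper} we may use them as the colors of a proper coloring of $qK_{2t:t}$. Send the color of $U_e$ along each edge $e$. A node of in-degree $1$ only has to forward its input, and a node of in-degree $2$ recovers both messages. This is a $(q',1)$-linear solution, so $q_s(\cN)\leq q'\leq 2(c_0-1)$.
\end{IEEEproof}

\section{Color Classes of $q$-Kneser Graphs}
\label{sec:color}

We first show that fewer than $c_0$ stars leave many vertices uncovered.

\begin{lemma}
\label{lem:cover}
Consider a list of $k\leq c_0$ stars, and let $X$ be the set of members of $\Omega$ that belong to none of them. Then $x\eqdef|X|/s$ satisfies
\begin{equation}
\label{eq:cover}
[t]\,kx\geq q^{t-1}(c_0-k)(2q^t+2-k-2x).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Call a member of $\Omega$ \emph{private} if it belongs to exactly one star in the list. Counting incidences with the stars, there are at least $2(|\Omega|-|X|)-ks=(2q^t+2-k-2x)s$ private members. We shall prove that a star with $P$ private members satisfies
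\begin{equation}
\label{eq:private}
[t]\,|X|\geq q^{t-1}(c_0-k)P.
\end{equation}
Summing over the $k$ stars then gives \eqref{eq:cover}.

By duality, assume that the star is that of a hyperplane $H$. Say the list comes from $a$ points and $b$ hyperplanes, so $a+b=k$. Let $M\subseteq H$ be private. There are $q^{t-1}$ subspaces $T$ of dimension $t+1$ with $T\cap H=M$. Let $a_T$ be the number of listed points in $T$. Any two choices of $T$ intersect in $M$, which contains no listed point, and so $\sum_T a_T\leq a$.

Each $T$ contains $[t+1]$ members of $\Omega$. Since $M$ is private, no listed hyperplane contains $T$, so each listed hyperplane covers just one of these members. The first listed point in $T$ covers $[t]=[t-1]+q^{t-1}$ of them, and each further point covers at most $q^{t-1}$ new ones. Thus, $T$ contains at least $c_0-b-q^{t-1}a_T$ members of $X$. Summing over $T$, we find at least $q^{t-1}(c_0-k)$ distinct $U\in X$ with $U\cap H\subseteq M$.

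On the other hand, for each $U\in X$ the subspace $U\cap H$ has dimension $t-1$, so it lies in only $[t]$ subspaces of $H$ of dimension $t$. Counting the pairs $(M,U)$ in both ways gives \eqref{eq:private}.
\end{IEEEproof}

We turn to the non-trivial classes, which do not occur for $t\leq 2$. This is obvious for $t=1$. For $t=2$, two members of an intersecting family share a point $p$ and span a hyperplane $H$, and every other member contains $p$ or lies in $H$. A member through $p$ that is not in $H$ cannot meet a member in $H$ that misses $p$, so the family is trivial.

For the rest of this section, let $t\geq 3$ and let $\cF$ be a non-trivial intersecting family. For $Y\in\Omega$ define
\begin{align*}
d(Y)&\eqdef q^{-t(t-1)}\,|\{W\in\cF : W\text{ is a complement of }Y\}|,\\
r(Y)&\eqdef|\{M\in\cF : M\text{ is close to }Y\}|.
\end{align*}
We also set
\[ \theta\eqdef q^{2-t}[t-2]=q^{-1}+q^{-2}+\dots+q^{2-t}, \]
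so that $1/q\leq\theta<1/(q-1)$. The next lemma is the key to the proof.

\begin{lemma}
\label{lem:local}
For every $Y\in\Omega$ we have $d(Y)\leq 1$. If $r(Y)>[t-1]$, then $d(Y)\leq\theta$.
\end{lemma}
\begin{IEEEproof}
We may assume that $Y$ has a complement $W\in\cF$. The complements of $Y$ are the graphs $W_A\eqdef\{w+Aw : w\in W\}$ of the linear maps $A:W\to Y$. Let $\cA\eqdef\{A : W_A\in\cF\}$. Since $\cF$ is intersecting, the difference of any two maps in $\cA$ is singular. Identify each of $W$ and $Y$ with $\F_{q^t}$ as a vector space. The multiplications by field elements form a $t$-dimensional space of maps whose non-zero elements are invertible. Each coset of this space contains at most one element of $\cA$. Hence, $|\cA|\leq q^{t^2-t}$, that is, $d(Y)\leq 1$.

Now assume $r(Y)>[t-1]$. A member $M\in\cF$ that is close to $Y$ meets $W$, so $M=S\oplus\langle w\rangle$, where $S=M\cap Y$ and $0\neq w\in W$. Note that $\langle w\rangle$ and $M+Y$ determine each other. Since every member of $\cF$ meets $M$,
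\begin{equation}
\label{eq:cond}
Aw\in S\qquad\text{for all }A\in\cA.
\end{equation}

\emph{Case 1:} Two of the close members have $S_1\neq S_2$ and $\langle w_1\rangle\neq\langle w_2\rangle$. The two conditions \eqref{eq:cond} confine $\cA$ to a linear space $\cL$ of dimension $t^2-2$. Let $Z\subset\F_{q^t}$ be the kernel of the trace to $\F_q$. The hyperplanes $w_iZ=\{y:\Tr(y/w_i)=0\}$ are distinct, because $w_1/w_2\notin\F_q$. We may therefore choose the identification of $Y$ with $\F_{q^t}$ so that $S_i=w_iZ$ for $i=1,2$. Then $\cL$ contains the $(t-1)$-dimensional space of multiplications by elements of $Z$. Taking cosets in $\cL$ as before, $|\cA|\leq q^{t^2-2-(t-1)}$, and so $d(Y)\leq 1/q\leq\theta$.

\emph{Case 2:} Any two of the close members agree in $M\cap Y$ or in $M+Y$. Then they all agree in the same one of the two. By duality, we may assume that they all have the same sum $T\eqdef M+Y$, so they all contain the point $p\eqdef\langle w\rangle=T\cap W$. A $2$-dimensional subspace of $T$ lies in only $[t-1]$ hyperplanes of $T$, so the intersection of the close members is exactly $p$. Consequently, a member of $\cF$ that meets $T$ in just a point must meet it in $p$.

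This has two implications. First, $W_A\cap T=p$, and hence $Aw=0$, for all $A\in\cA$. Second, a member $U\in\cF$ that misses $p$, which exists by non-triviality, has $\dim(U\cap T)\geq 2$. Thus, $U$ has at most $[t]-[2]=q^2[t-2]$ points outside $T$, and every $W_A$ with $A\in\cA$ contains one of them. Such a point is spanned by $v+y$ with $v\in W\setminus p$ and $y\in Y$, and exactly $q^{t(t-2)}$ maps satisfy both $Aw=0$ and $Av=y$. It follows that $|\cA|\leq q^2[t-2]\,q^{t(t-2)}$, namely, $d(Y)\leq\theta$.
\end{IEEEproof}

We now sum over $Y$.

\begin{lemma}
\label{lem:small}
If $t=3$, then $|\cF|\leq 1+q[3]^2+q^3(q^2-1)$. If $t\geq 3$ and $q\geq 5$, then $|\cF|<s/2$.
\end{lemma}
\begin{IEEEproof}
Let $f\eqdef|\cF|$, and let $P_j$ be the number of ordered pairs of members of $\cF$ whose intersection has dimension $j$. The function $d$ vanishes on $\cF$, and
\[ \sum_{Y}d(Y)=q^tf,\qquad\sum_{Y\notin\cF}r(Y)=q[t]^2f-P_{t-1}. \]
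Suppose $W,M\in\cF$ are, respectively, a complement of $Y$ and close to $Y$. Then $W\cap M$ is a point. Conversely, given $W$ and $M$ meeting in exactly a point, we obtain all such $Y$ by choosing a hyperplane $S$ of $M$ that misses this point, in $q^{t-1}$ ways, and then choosing $Y\supset S$ not contained in $W+M$, in $q^t$ ways. Therefore,
\begin{equation}
\label{eq:dr}
\sum_Y d(Y)r(Y)=q^{t-(t-1)^2}P_1.
\end{equation}
By Lemma~\ref{lem:local}, every $Y$ satisfies
\[ d(Y)r(Y)\leq\theta\,r(Y)+(1-\theta)[t-1]\,d(Y). \]
Indeed, this is clear if $d(Y)\leq\theta$, and otherwise $r(Y)\leq[t-1]$ and $d(Y)-\theta\leq(1-\theta)d(Y)$. Summing over $Y\notin\cF$ gives
\begin{equation}
\label{eq:master}
q^{t-(t-1)^2}P_1+\theta P_{t-1}\leq\bigl(\theta q[t]^2+(1-\theta)q^t[t-1]\bigr)f.
\end{equation}
When $t=3$ we have $\theta=1/q$, so the left-hand side equals $(P_1+P_2)/q=f(f-1)/q$. The first claim follows.

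For the second claim we need a lower bound on $P_1$. Identify $V$ with $\F_{q^t}^2$, and let $\cC\subseteq\Omega$ consist of the graphs of the $q^{2t}$ maps $z\mapsto\lambda z+\mu z^q$, where $\lambda,\mu\in\F_{q^t}$. A non-zero map of this form has at most $q$ roots, so distinct members of $\cC$ share at most a point. Each point of a member lies in $q^t$ members, so each member meets exactly $[t](q^t-1)$ others.

Pick $g\in\mathrm{GL}(V)$ uniformly at random, and set $n\eqdef|\cF\cap g\cC|$ and $\delta\eqdef q^tf/|\Omega|$. The group is transitive on $\Omega$, and on the ordered pairs meeting in exactly a point. Since $\cF$ is intersecting,
\[ \bE[n]=q^t\delta,\qquad
\bE[n(n-1)]=\frac{q^{2t}[t](q^t-1)\,P_1}{|\Omega|\,q^{(t-1)^2}[t]^2}
=q^t\delta\cdot\frac{(q-1)P_1}{q^{(t-1)^2}f}. \]
By convexity $\bE[n(n-1)]\geq\bE[n](\bE[n]-1)$, and hence, for every $q$,
\begin{equation}
\label{eq:code}
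q^{t-(t-1)^2}P_1\geq\frac{q^t(q^t\delta-1)}{q-1}\,f.
\end{equation}
Combine \eqref{eq:master} with \eqref{eq:code}, and use $[j]<q^j/(q-1)$. For $q\geq 5$ we have $\theta<1/4$, and we get
\[ \delta-q^{-t}<\frac{\theta q}{q-1}+\frac{1-\theta}{q}\leq\frac{5\theta}{4}+\frac{1-\theta}{5}<\frac{37}{80}. \]
As $q^t\geq 125$, we conclude that $f/s=(1+q^{-t})\delta<\frac{126}{125}\bigl(\frac{37}{80}+\frac{1}{125}\bigr)<\frac12$.
\end{IEEEproof}

\section{The Gap of Kneser Networks}
\label{sec:kneser}

The two counts of the previous section combine into a lower bound on the number of colors.

\begin{theorem}
\label{th:chi}
If $t\leq 2$, or $q\geq 5$, or $(q,t)=(4,3)$, then $\chi(qK_{2t:t})=c_0$. In addition, $\chi(3K_{6:3})\geq 34$ and $\chi(2K_{6:3})\geq 11$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Lemma~\ref{lem:upper}. Suppose there is a proper coloring with $c<c_0$ classes, some possibly empty, of which $m$ are non-trivial. Extend each of the other $k=c-m$ classes to a star, and apply Lemma~\ref{lem:cover}. The non-trivial classes cover $X$. If $m=0$ then $x=0$, which contradicts \eqref{eq:cover} because $k<c_0\leq 2q^t$. This settles $t\leq 2$.

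Assume then that $t\geq 3$ and $m\geq 1$. If every non-trivial class has fewer than $\alpha s$ members, then $x<\alpha m$, and \eqref{eq:cover} yields
\begin{equation}
\label{eq:final}
[t](c-m)\alpha m>q^{t-1}(c_0-c+m)\bigl(2q^t+2-c+(1-2\alpha)m\bigr).
\end{equation}
For $q\geq 5$, take $c=c_0-1$ and, by Lemma~\ref{lem:small}, $\alpha=1/2$. Since $[t]<\frac54q^{t-1}$ and $c<\frac65q^t$, the left-hand side is less than $\frac34q^{2t-1}m$, while the right-hand side exceeds $\frac45q^{2t-1}m$. This is a contradiction.

For $t=3$ and $q\leq 4$, we substitute the following values into \eqref{eq:final}.
\[
\begin{array}{c|c|c|c|c|c|c}
q & s & \text{bound of Lemma~\ref{lem:small}} & \alpha & c_0 & c & \text{resulting inequality}\\ \hline
4 & 5797 & 2725 & 1/2 & 80 & 79 & 21m^2-27m+1632<0\\
3 & 1210 & 724 & 3/5 & 36 & 33 & 10m^2-93m+1035<0\\
2 & 155 & 123 & 4/5 & 12 & 10 & (m-4)(m-5)<0
\end{array}
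\]
The first two quadratics have negative discriminants, and the third inequality has no integer solution.
\end{IEEEproof}

We recall the networks of \cite{CCESW20}.

\begin{definition}
The \emph{Kneser network} $\cK_{q,t;2}$ has a middle node for each member of $\Omega$, with one edge to it from the source. For each pair of complements it has a terminal, with one edge to it from each of the two corresponding middle nodes.
\end{definition}

Sending a basis of $U$ through the middle node of $U$ gives a $(q,t)$-linear solution. The network is minimal: take $\cV_1$ to be a single terminal, or a terminal together with its two middle nodes. These cuts have size $2$, and every edge crosses one of them. We can now prove the main theorem.

\begin{theorem}
\label{th:main}
Let $q\in\bP$ and $t\in\N$, where $q\geq 5$ or $t\leq 3$. Then $q_v(\cK_{q,t;2})=q^t$ and
\[ \gap(\cK_{q,t;2})=\psi(q^t+q^{t-1}-1)-q^t\geq q^{t-1}-1. \]
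No minimal network with two source messages and a $(q,t)$-vector-optimal linear solution has a larger gap.
\end{theorem}
\begin{IEEEproof}
Consider any $(\bar q,\bar t)$-linear solution of $\cK_{q,t;2}$, and label each $U\in\Omega$ by the span of the forms entering its middle node. Since the terminals decode, complements in $\Omega$ are labeled by complementary $\bar t$-dimensional subspaces of $\F_{\bar q}^{2\bar t}$.

The one-dimensional $\F_{q^t}$-subspaces of $\F_{q^t}^2$ give $q^t+1$ pairwise complementary members of $\Omega$. Counting the non-zero vectors in their labels, $(q^t+1)(\bar q^{\bar t}-1)\leq\bar q^{2\bar t}-1$, that is, $\bar q^{\bar t}\geq q^t$. Thus, $q_v(\cK_{q,t;2})=q^t$.

When $\bar t=1$, the labels form a proper coloring of $qK_{2t:t}$ with at most $\bar q+1$ colors. Hence,
\[ q_s(\cK_{q,t;2})\geq\psi\bigl(\chi(qK_{2t:t})-1\bigr)\geq\psi(c_0-1), \]
where the last step uses Theorem~\ref{th:chi}. In its two exceptional cases the step holds because $\psi(33)=37=\psi(35)$ and $\psi(10)=11=\psi(11)$. Theorem~\ref{th:upper} gives the reverse inequality, as well as the last claim.
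\end{IEEEproof}

\section{The Field of Size Four}
\label{sec:four}

For $q=4$ and $t\geq 4$ the chromatic number was left open in \cite{Ihr19}, and \cite{CCESW20} guarantees only a gap of at least $\psi(4^t+1)-4^t$. We close this case using one external fact \cite{FW86,GM16}: the eigenvalues of $qK_{2t:t}$ are
\[ (-1)^jq^{t(t-j)+\binom j2},\qquad 0\leq j\leq t, \]
and the one with $j=0$ is simple. All the others have absolute value at most $q^{t(t-1)}$.

\begin{lemma}
\label{lem:spectral}
Let $t\geq 3$, and let $\cF$ be a non-trivial intersecting family with $\delta\eqdef q^t|\cF|/|\Omega|>\theta$. Then
\[ (\delta-1/q)(\delta-\theta)^2\leq q^{-t}(1-\delta^2). \]
\end{lemma}
\begin{IEEEproof}
We keep the notation of Section~\ref{sec:color}. Suppose $d(Y)>0$. The $r(Y)$ conditions \eqref{eq:cond} are pairwise non-proportional linear equations on $A$. If they have rank $D$, then $r(Y)\leq[D]$ and $d(Y)\leq q^{t-D}$. Hence, $d(Y)r(Y)<q^t/(q-1)$ for all $Y$.

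The mean of $d$ is $\delta$, and the eigenvalue bound gives $\sum_Y(d(Y)-\delta)^2\leq f$. The members of $\cF$ contribute $\delta^2f$ to this sum. Therefore, at most $(1-\delta^2)f/(\delta-\theta)^2$ subspaces $Y\notin\cF$ have $d(Y)\leq\theta$. The other $Y\notin\cF$ have $r(Y)\leq[t-1]$, by Lemma~\ref{lem:local}. With \eqref{eq:dr} and \eqref{eq:code},
\[ \frac{q^t(q^t\delta-1)}{q-1}\leq q^t[t-1]+\frac{q^t}{q-1}\cdot\frac{1-\delta^2}{(\delta-\theta)^2}, \]
which rearranges to the claim.
\end{IEEEproof}

\begin{theorem}
For all $t\in\N$ we have $\chi(4K_{2t:t})=4^t+4^{t-1}$, and the conclusions of Theorem~\ref{th:main} hold with $q=4$.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{th:chi} we may assume $t\geq 4$. Suppose a non-trivial intersecting family has $\delta\geq 9/20$. If $t=4$ then $\theta=5/16$, and Lemma~\ref{lem:spectral} gives $121/32000\leq 319/102400$. If $t\geq 5$ then $\theta<1/3$, and it gives $49/18000\leq 1/1024$. Both inequalities are false.

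We may thus use \eqref{eq:final} with $\alpha=\frac9{20}(1+4^{-t})<\frac12$ and $c=c_0-1$. Since $\alpha[t]<\frac3{20}4^t$ and $c<5\cdot 4^{t-1}$, its left-hand side is less than $\frac34\cdot4^{2t-1}m$, while its right-hand side is greater than this number. So $c_0-1$ colors do not suffice, and the proof of Theorem~\ref{th:main} applies unchanged.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclude}

We gave an elementary proof that Kneser networks have the largest gap among minimal networks with two source messages, in the full range of \cite{CCESW20}. A single eigenvalue estimate extended this to $q=4$.

The cases $q\in\{2,3\}$ with $t\geq 4$ are not settled here. Lemma~\ref{lem:local} holds for these fields too, but the resulting bounds on non-trivial classes are too large for \eqref{eq:final}. Progress may require a sharper form of Lemma~\ref{lem:cover}. The exact size of the largest non-trivial intersecting family in $\Omega$ is also an open problem in general \cite{IK26}.

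\begin{thebibliography}{99}

\bibitem{ACLY00}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1204--1216, 2000.

\bibitem{BBS12}
A.~Blokhuis, A.~E. Brouwer, and T.~Sz\H{o}nyi, ``On the chromatic number of $q$-Kneser graphs,'' \emph{Des. Codes Cryptogr.}, vol.~65, no.~3, pp.~187--197, 2012.

\bibitem{CCESW20}
H.~Cai, J.~Chrisnata, T.~Etzion, M.~Schwartz, and A.~Wachter-Zeh, ``Network-coding solutions for minimal combination networks and their sub-networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1901.01058.

\bibitem{CGR06}
A.~Chowdhury, C.~Godsil, and G.~Royle, ``Colouring lines in projective space,'' \emph{J. Combin. Theory Ser. A}, vol.~113, no.~1, pp.~39--52, 2006.

\bibitem{Del78}
P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, pp.~226--241, 1978.

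\bibitem{EW18}
T.~Etzion and A.~Wachter-Zeh, ``Vector network coding based on subspace codes outperforms scalar linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~2460--2473, 2018.

\bibitem{FS06}
C.~Fragouli and E.~Soljanin, ``Information flow decomposition for network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~829--848, 2006.

\bibitem{FW86}
P.~Frankl and R.~M. Wilson, ``The Erd\H{o}s--Ko--Rado theorem for vector spaces,'' \emph{J. Combin. Theory Ser. A}, vol.~43, pp.~228--236, 1986.

\bibitem{Gab85}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, no.~1, pp.~1--12, 1985.

\bibitem{GM16}
C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}. Cambridge Univ. Press, 2016.

\bibitem{Ihr19}
F.~Ihringer, ``The chromatic number of the $q$-Kneser graph for large $q$,'' \emph{Electron. J. Combin.}, vol.~26, no.~1, P1.50, 2019.

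\bibitem{IK26}
F.~Ihringer and A.~Kupavskii, ``Structure of $t$-intersecting families of vector spaces,'' arXiv:2605.02698, 2026.

\bibitem{LYC03}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, pp.~371--381, 2003.

\bibitem{LL04}
A.~Rasala Lehman and E.~Lehman, ``Complexity classification of network information flow problems,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms (SODA)}, 2004, pp.~142--150.

\bibitem{SYLYL16}
Q.~T. Sun, X.~Yang, K.~Long, X.~Yin, and Z.~Li, ``On vector linear solvability of multicast networks,'' \emph{IEEE Trans. Commun.}, vol.~64, 2016; arXiv:1605.02635.

\end{thebibliography}

\end{document}
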